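\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sfp}{\mathbf{Sfp}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\la}{\longrightarrow}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
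\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defiABC}[thmABC]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{Approximation of sfp morphisms by affine descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}
\noindent\small {\bf Abstract} --- We give a short proof of the approximation theorem of Achinger, H\"ubner, Lara, and Stix for morphisms of saturated log schemes which are of finite presentation up to saturation (sfp). The proof rests on the classical limit theorems for schemes and on \'etale descent for affine morphisms. It involves neither algebraic stacks nor a reduction to fs log schemes, and it does not require the members of the inverse system to have compatible charts.
\end{quotation}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

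A finitely presented scheme over an inverse limit of qcqs schemes with affine transition maps comes from a finite level, in an essentially unique way \cite[\S 8]{EGAIV}. This is what allows one to remove noetherian hypotheses in much of algebraic geometry. Limit arguments of the same kind are available for log structures with finitely generated charts, see \cite{Olsson}, \cite[\S 12.2]{GR}, and \cite[Appendix~A]{Inoue}.

Over a valuation ring which is not discrete, the natural log structures have no such charts. Achinger, H\"ubner, Lara, and Stix \cite{AHLS} developed log geometry in this setting, with a view to tame fundamental groups of rigid spaces \cite{Tame}. Their theory is built on the following finiteness condition.

\begin{defiABC}[Definition~\ref{def:sfp}]
A morphism of saturated log schemes is {\bf sfp} if it is qcqs and, \'etale locally on source and target, of the form $\Spec(Q\to B)\to\Spec(P\to A)$, where $Q$ is the saturation of a monoid of finite presentation over $P$ and $B$ is of finite presentation over $A\otimes_{\bZ[P]}\bZ[Q]$. We write $\Sfp_X$ for the category of sfp log schemes over $X$.
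\end{defiABC}

Their main result on sfp morphisms is the approximation theorem \cite[Theorem~D, Theorem~3.4.5]{AHLS}, on which their treatment of the Kummer \'etale site and fundamental group depends. The purpose of this paper is to give a simpler proof of it, in the following form.

\begin{thmABC}[Theorem~\ref{thm:main}]\label{thm:B}
Let $\{X_i\}$ be an inverse system of qcqs saturated log schemes with affine transition maps, and suppose that its limit $X$ is a saturated log scheme. Then the functor
\[
  \varinjlim \Sfp_{X_i}\la \Sfp_X
\]
given by saturated base change is an equivalence.
\end{thmABC}

\noindent In \cite{AHLS} the system is assumed to be \emph{affine charted}, meaning that the $X_i$ carry local charts which are compatible as $i$ varies. Such systems satisfy our hypotheses (Remark~\ref{rmk:charted}).

There are two obstacles to deducing the theorem from the case of schemes. The map of schemes underlying an sfp morphism need not be of finite type, and since charts exist only \'etale locally, one has to glue in a topology for which descent of schemes is not effective. The proof in \cite{AHLS} first identifies sfp maps of monoids and of prelog rings with compact objects, and establishes a chart lifting property by comparison with the fs case. It then treats limits of affine fs log schemes of finite type over $\bZ$. There, the model of $Y\in\Sfp_X$ is the quotient stack of an \'etale groupoid, which is shown to be a scheme using Rydh's approximation theorem \cite[Theorem~C]{Rydh}. The general case is obtained by localisation and a double limit.

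We work with the given system throughout. In Section~\ref{s:equations} we observe that an sfp morphism is locally the space of solutions of finitely many equations with coefficients in $\cM_X$ and $\cO_X$. This description mentions no chart, and it yields full faithfulness and the existence of local models with little effort.

The main point is how the local models are glued. Suppose that $Y\in\Sfp_X$ is affine, and let $U\to Y$ be an \'etale covering such that $U$ has an affine model $U_i$ over $X_i$. Forgetting both $X$ and the log structures, we can write
\[
  U=Y\times_S S'
\]
for an \'etale covering $S'\to S$ of affine schemes of finite type over $\bZ$. Thus $Y$ is encoded by a descent datum on $U$ relative to a covering \emph{which does not depend on $i$}. By full faithfulness this datum spreads out to $U_i$, where it is effective because $U_i$ is affine. An arbitrary $Y$ is then handled by gluing along open subsets.

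Fs log schemes play no role in this argument. The comparison with them, also due to \cite{AHLS}, comes out at the end.

\begin{corABC}[Corollary~\ref{cor:fs}]
Let $f$ be a qcqs morphism of saturated log schemes. Then $f$ is sfp precisely when, \'etale locally on its target, it arises by saturated base change from a morphism between fs log schemes of finite type over $\bZ$.
\end{corABC}

Several ingredients have been used before. Molcho and Wise \cite[\S 2.2.3]{MW} describe finite presentation of saturated log schemes by finitely many generators and relations, and characterise it by means of limits of affine log schemes. Our systems of equations express the same idea, and Proposition~\ref{prop:finitary} is the qcqs version of one direction of their Lemma~2.2.3.4. Lemma~\ref{lem:limit} is standard, and we prove it as in \cite[\S 3.4]{AHLS}. The treatment of units in Lemma~\ref{lem:equations} is a variant of a device of Kato and Beilinson \cite[\S 1.1]{Beilinson}. Spreading out descent data and gluing along opens are classical techniques. What we add is the use of the auxiliary covering $S'\to S$, and the resulting direct route to Theorem~\ref{thm:B}. No result of \cite{AHLS} or \cite{MW} is used in the proof.

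\subsection{Notation and conventions}

\begin{itemize}
\item Monoids are commutative and written additively. Log structures live on the \'etale site, and their structure maps are denoted by $\alpha$.
\item The scheme underlying $X$ is $\ul X$. The words \emph{affine} and \emph{qcqs} (quasi-compact and quasi-separated) refer to underlying schemes. Schemes are viewed as log schemes with trivial log structure.
\item \emph{\'Etale} always means strict \'etale.
\item A monoid $P$ is saturated if it is cancellative and contains every element of $P^\gp$ having a positive multiple in $P$. The universal saturated monoid receiving a map from a monoid $P$ is $P^\sat\subseteq P^\gp$.
\item As in \cite{AHLS}, a log scheme is {\bf saturated} if \'etale locally it has a chart by a saturated monoid, not necessarily finitely generated.
\item Inverse systems are indexed by directed sets.
\end{itemize}

\section{Sfp morphisms and systems of equations}
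\label{s:equations}

After recalling the facts that we take for granted, we describe the functor of points of an sfp morphism and use it to construct saturated base change.

\subsection{Preliminaries}

Let $\LL$ be the category of log schemes $T$ such that $\cM_T(U)$ is saturated for every \'etale $U\to T$, or equivalently such that the stalks of $\cM_T$ are saturated. No charts are required to exist. Saturated log schemes form a full subcategory of $\LL$, see \cite[\S II.1.1]{Ogus}. All fibre products of log schemes are taken in $\LL$. If $W\to X$ is strict, then $W=X\times_{\ul X}\ul W$. In this case $T\times_X W$ exists for every $T\to X$, and it is the scheme $\ul T\times_{\ul X}\ul W$ with the log structure pulled back from $T$.

A {\bf prelog ring} $(P\to A)$ is a homomorphism from a monoid $P$ to the multiplicative monoid of a ring $A$. Its spectrum is $\Spec(A)$ with the associated log structure. For a log scheme $T$, put $\Gamma(T)=(\cM(T)\to\cO(T))$. The universal properties of $\Spec(A)$ and of the associated log structure give
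\begin{equation}\label{eq:adj}
  \Hom(T,\Spec(P\to A))=\Hom((P\to A),\Gamma(T)).
\end{equation}

We shall use \'etale descent in the following form.
\begin{enumerate}[label=(D),ref=(D)]
\item\label{D} Morphisms of log schemes glue along \'etale coverings of the source. If $\{S_a\to S\}$ is an \'etale covering of schemes, then every descent datum of log schemes affine over the $S_a$ comes from a log scheme affine over $S$.
\end{enumerate}
For the underlying schemes this is \cite[Exp.~VIII, 2.1 and 5.2]{SGA1}. Log structures and their morphisms glue because they are \'etale sheaves and maps of such.

Finally, let $\{S_i\}$ be an inverse system of qcqs schemes with affine transition maps. Its limit $S$ is a qcqs scheme, the projections $p_i\colon S\to S_i$ are affine, and the following hold.
\begin{enumerate}[label=(L\arabic*),ref=(L\arabic*)]
\item\label{L1} If the system lies over a scheme $B$ and $B'\to B$ is locally of finite presentation, then $\varinjlim\Hom_B(S_i,B')=\Hom_B(S,B')$ \cite[Tag~01ZC]{Stacks}. In particular, $\cO(S)=\varinjlim\cO(S_i)$.
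\item\label{L2} Every qcqs \'etale map $U\to S$ is the pullback of a qcqs \'etale map $U_i\to S_i$ for some~$i$. If $U\to S$ is surjective, affine, or an open immersion, then so is the pullback $U_j\to S_j$ for $j\gg i$ \cite[8.8.2, 8.10.5, 17.7.8]{EGAIV}.
\item\label{L3} If $\cF_i$ are \'etale sheaves on the $S_i$ with compatible transition maps, then for $U$ and $U_j$ as in \ref{L2} we have $(\varinjlim p_j^{-1}\cF_j)(U)=\varinjlim\cF_j(U_j)$ \cite[Tag~09YN]{Stacks}, \cite[Exp.~VII, \S 5]{SGA4}.
\end{enumerate}

\subsection{Systems of equations}

\begin{defi}[{\cite[Definition~3.3.1]{AHLS}}]\label{def:sfp}
Let $(P\to A)\to(Q\to B)$ be a map of prelog rings with $P$ and $Q$ saturated. It is {\bf sfp} if $Q=(Q')^\sat$ for a monoid $Q'$ of finite presentation over $P$, and $B$ is of finite presentation over $A\otimes_{\bZ[P]}\bZ[Q]$. We then call the induced map of spectra {\bf standard}.

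A morphism $Y\to X$ of saturated log schemes is {\bf locally sfp} if there is a family of commutative squares
\begin{equation}\label{eq:square}
\begin{tikzcd}
  V \ar[r,"\text{\'etale}"] \ar[d,"\text{standard}"'] & Y \ar[d] \\
  W \ar[r,"\text{\'etale}"] & X
\end{tikzcd}
\end{equation}
in which the $V$ cover $Y$. It is {\bf sfp} if it is also qcqs.
\end{defi}

The source and target of a standard map are affine. If $V\to W$ is standard and $V'\to V$ is \'etale with $V'$ affine, then $V'\to W$ is standard. Hence being locally sfp is \'etale local on $Y$. It is also preserved by composition with an \'etale map $X\to X'$ of saturated log schemes.

\begin{defi}
Let $W\in\LL$. A {\bf system} $\Sigma$ over $W$ consists of unknowns $m_1,\ldots,m_r$ and $x_1,\ldots,x_s$ and of finitely many equations, each of one of the two forms
\[
  c+\sum_k a_km_k=c'+\sum_k a'_km_k,
  \qquad\qquad
  F(\alpha(m_1),\ldots,\alpha(m_r),x_1,\ldots,x_s)=0.
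\]
Here $c,c'\in\cM(W)$, $a_k,a'_k\in\bN$, and $F$ is a polynomial over $\cO(W)$. We speak of {\bf monoid equations} and {\bf ring equations}, respectively. For $T\in\LL$ over $W$, let
\[
  \Sigma(T)\subseteq\cM(T)^r\times\cO(T)^s
\]
be the set of solutions. We say that $V\to W$ {\bf represents} $\Sigma$ if it represents this functor.
\end{defi}

A system can be pulled back along any map $W'\to W$ by pulling back its coefficients. If $V$ represents $\Sigma$, then $V'\to W'$ represents the pullback if and only if $V'=V\times_W W'$.

\begin{lem}\label{lem:equations}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every standard map $V\to W$ represents a system over $W$.
\item Let $\Sigma$ be a system over a saturated log scheme $W$. Then $W$ has an \'etale covering by log schemes $W'$ over which $\Sigma$ is represented by a standard map $V'\to W'$. If $W$ has a chart by a saturated monoid $P$, these maps can be chosen of the form $\Spec(Q\to B)\to\Spec(P\to A)$ with the same $P$.
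\end{enumerate}
\end{lem}

\begin{proof}
(a) Use the notation of Definition~\ref{def:sfp}, and let $T\in\LL$ be over $W$. By \eqref{eq:adj}, a $W$-map $T\to V$ consists of a homomorphism $\phi\colon Q\to\cM(T)$ over $P$ and a homomorphism $B\to\cO(T)$ of algebras over $A\otimes_{\bZ[P]}\bZ[Q]$, where $Q$ acts on $\cO(T)$ through $\alpha\circ\phi$. Present $Q'$ as the quotient of $P\oplus\bN^r$ by finitely many relations. As $\cM(T)$ is saturated, giving $\phi$ amounts to giving a solution $(m_1,\ldots,m_r)$ of these relations.

Now choose a finite presentation of $B$, with generators $x_1,\ldots,x_s$. Its relations involve finitely many elements $q\in Q$. For each of them, choose $u,v\in P\oplus\bN^r$ with $q+v=u$ in $Q$, and add an unknown $m_q$ and the monoid equation $m_q+v=u$. Since $\cM(T)$ is cancellative, the unique solution is $m_q=\phi(q)$. Substituting $\alpha(m_q)$ for $q$ turns the relations of $B$ into ring equations, and $V$ represents the resulting system.

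(b) We may assume that $W=\Spec(P\to A)$. Every section of $\cM_W$ is \'etale locally the sum of an element of $P$ and a unit. After replacing $A$ with \'etale $A$-algebras, we may assume that each of the finitely many coefficients of the monoid equations is written as $p+u$ with $p\in P$ and $u\in A^\times$. Replace each such $u$ with a new unknown $m_u$, subject to the ring equation $\alpha(m_u)=u$. By the definition of a log structure, this equation has exactly one solution on every $T$, so the functor is unchanged. The monoid equations now have coefficients in $P$.

Let $Q'$ be the quotient of $P\oplus\bN^r$ by the monoid equations, let $Q=(Q')^\sat$, and let $B$ be the quotient of $(A\otimes_{\bZ[P]}\bZ[Q])[x_1,\ldots,x_s]$ by the ring equations. Then $\Spec(Q\to B)\to W$ is standard, and it represents $\Sigma$ by the description of its points given in (a).
\end{proof}

\subsection{Saturated base change}

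\begin{prop}\label{prop:bc}
Let $Y\to X$ be sfp and let $X'\to X$ be any morphism of saturated log schemes. Then $Y'=Y\times_X X'$ exists in $\LL$, it is saturated and sfp over $X'$, and $\ul{Y}'$ is affine over the scheme $Z=\ul Y\times_{\ul X}\ul{X}'$.
\end{prop}

In particular $Y'$ is also the fibre product among saturated log schemes, that is, the saturated base change of $Y$.

\begin{proof}
Let $H$ be the fibre product of the functors of points on $\LL$. It is an \'etale sheaf with a map to $Z$. Take one of the squares \eqref{eq:square} and a system $\Sigma$ represented by $V\to W$. By Lemma~\ref{lem:equations}(b), we can cover $W\times_X X'$ by \'etale $W'$ over which $\Sigma$ is represented by a standard map $V'\to W'$. As the square and $W'$ vary, the affine schemes $Z'=\ul V\times_{\ul W}\ul{W}'$ form an \'etale covering of $Z$. Since $V\to Y$, $W\to X$, and $W'\to X'$ are strict,
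\[
  H\times_Z Z'=V\times_W W'=V'.
\]
Each $V'$ is affine, so by \ref{D} the sheaf $H$ is represented by a log scheme $Y'$ affine over $Z$. The $V'$ cover $Y'$, which is therefore saturated and locally sfp over $X'$. It is qcqs over $X'$ because $Z$ is.
\end{proof}

\section{Approximation}

In this section we show that maps into an sfp log scheme commute with inverse limits, and then prove Theorem~\ref{thm:B}.

\subsection{Maps from an inverse limit}

\begin{lem}\label{lem:limit}
Let $\{T_i\}$ be an inverse system of qcqs objects of $\LL$ with affine transition maps. Its limit $T$ in the category of log schemes exists and lies in $\LL$. Moreover,
\[
  \ul T=\varprojlim\ul{T}_i
  \qquad\text{and}\qquad
  \Gamma(T)=\varinjlim\Gamma(T_i).
\]
\end{lem}

\begin{proof}
On $\ul T=\varprojlim\ul{T}_i$, set $\cM_T=\varinjlim p_i^{-1}\cM_{T_i}$. For a qcqs \'etale $U=\varprojlim U_i$ over $\ul T$, we have $\cM_T(U)=\varinjlim\cM(U_i)$ by \ref{L3} and $\cO(U)=\varinjlim\cO(U_i)$ by \ref{L1}. Being saturated and the condition $\alpha^{-1}(\cO^\times)\simeq\cO^\times$ both pass to filtered colimits, so this defines an object $T\in\LL$ with the required $\Gamma(T)$. It has the universal property of the limit because inverse images of sheaves commute with colimits.
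\end{proof}

Call a morphism $Y\to X$ in $\LL$ {\bf finitary} if, for every system $\{T_i\}$ as in Lemma~\ref{lem:limit} lying over $X$, the map
\begin{equation}\label{eq:finitary}
  \varinjlim\Hom_X(T_i,Y)\la\Hom_X(T,Y)
\end{equation}
is bijective.

\begin{prop}\label{prop:finitary}
Every locally sfp morphism $Y\to X$ is finitary.
\end{prop}

\begin{proof}
\'Etale maps are finitary by \ref{L1}, since they are strict. Standard maps are finitary by Lemmas~\ref{lem:equations}(a) and~\ref{lem:limit}, since the solution set of finitely many equations in finitely many unknowns commutes with filtered colimits. A composition $V\to W\to X$ of finitary maps is finitary: one treats first the map to $W$, and then its lift to $V$. Thus in each square \eqref{eq:square}, both $V\to Y$ and $V\to X$ are finitary.

Fix an $X$-map $g\colon T\to Y$. There is a finite \'etale covering $\{U^a\to T\}$ by affines such that $g$ lifts to maps $g^a\colon U^a\to V^a$, with each $V^a$ as in \eqref{eq:square}. By \ref{L2} it comes from a qcqs \'etale covering $\{U^a_i\to T_i\}$, and $U^a=\varprojlim U^a_i$.

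Suppose that two $X$-maps $h_1,h_2\colon T_i\to Y$ induce $g$. Since $V^a\to Y$ is finitary, for $i\gg0$ and $\nu=1,2$ the map $g^a$ is induced by a lift $h^a_\nu\colon U^a_i\to V^a$ of $h_\nu$. Since $V^a\to X$ is finitary, $h^a_1=h^a_2$ for $i\gg0$. Then $h_1$ and $h_2$ agree on a covering of $T_i$, so they are equal. This shows that \eqref{eq:finitary} is injective, for every system $\{T_i\}$.

Again because $V^a\to X$ is finitary, $g^a$ is induced by an $X$-map $U^a_i\to V^a$ for $i\gg0$. By the injectivity just proved, applied to the finitely many systems $\{U^a_i\times_{T_i}U^b_i\}$, the compositions $U^a_i\to V^a\to Y$ agree on overlaps for $i\gg0$. They glue to an $X$-map $T_i\to Y$ inducing $g$.
\end{proof}

\subsection{The approximation theorem}

\begin{thm}\label{thm:main}
Let $\{X_i\}$ be an inverse system of qcqs saturated log schemes with affine transition maps, whose limit $X$ is a saturated log scheme. Then saturated base change is an equivalence
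\[
  \varinjlim\Sfp_{X_i}\isomto\Sfp_X.
\]
\end{thm}

\begin{proof}
For $Y_i\in\Sfp_{X_i}$, denote by $Y_j$ ($j\geq i$) and $Y_\infty$ its base changes to $X_j$ and $X$. We call $Y_i$ a {\bf model} of $Y_\infty$. By Proposition~\ref{prop:bc}, the system $\{Y_j\}$ has affine transition maps. Its limit exists in $\LL$ by Lemma~\ref{lem:limit}, and since limits commute with fibre products,
\begin{equation}\label{eq:limit}
  Y_\infty=\varprojlim Y_j.
\end{equation}
In particular, if $Y_i$ is affine, then so are all $Y_j$ and $Y_\infty$.

\medskip
\noindent{\bf Proof of full faithfulness.}
For $Y_i,Z_i\in\Sfp_{X_i}$, Proposition~\ref{prop:finitary} and \eqref{eq:limit} give
\[
  \Hom_X(Z_\infty,Y_\infty)=\Hom_{X_i}(Z_\infty,Y_i)
  =\varinjlim_j\Hom_{X_i}(Z_j,Y_i)=\varinjlim_j\Hom_{X_j}(Z_j,Y_j).
\]

\medskip
\noindent{\bf Proof of essential surjectivity.}
Let $Y\in\Sfp_X$.

\medskip
\noindent\emph{Step 1: there is an \'etale surjection $U\to Y$ such that $U$ has an affine model.}

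\smallskip
Take one of the squares \eqref{eq:square} and a system $\Sigma$ represented by $V\to W$. By \ref{L2}, $W$ is the pullback of a qcqs \'etale $W_i\to X_i$. As $\Gamma(W)=\varinjlim\Gamma(W_j)$, after increasing $i$ the finitely many coefficients of $\Sigma$ come from $W_i$, and so $\Sigma$ is the pullback of a system $\Sigma_i$ over $W_i$. Cover $W_i$ by \'etale $W'_i$ over which $\Sigma_i$ is represented by a standard map $V'_i\to W'_i$. Then $V'_i$ is an affine object of $\Sfp_{X_i}$, and
\[
  V'_\infty=V\times_W W'_\infty,
\]
because both sides represent $\Sigma$ over $W'_\infty$. These log schemes form an \'etale covering of $V$. Letting the square vary, we obtain an \'etale covering of $Y$ by log schemes with affine models. Since $Y$ is quasi-compact, finitely many of them suffice, and we let $U$ be their disjoint union.

\medskip
\noindent\emph{Step 2: if $Y$ is affine, then it has a model.}

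\smallskip
Let $U\to Y$ be as in Step~1, with affine model $U_i$. The ring $\cO(Y)$ is the filtered union of its finitely generated subrings. By \ref{L2}, there are such a subring $C$ and an \'etale surjection $S'\to S=\Spec(C)$, with $S'$ affine, for which $\ul U=\ul Y\times_S S'$. Since $U\to Y$ is strict, $U=Y\times_S S'$ as log schemes. So $U$ carries a canonical descent datum relative to $S'\to S$, namely the isomorphism
\[
  \varphi\colon U\times_S S'\isomto S'\times_S U,
  \qquad ((y,s),t)\mapsto(s,(y,t)).
\]
It has the following properties:
\begin{enumerate}[(i)]
\item it is a morphism over $X$;
\item it is a morphism over $S'\times_S S'$;
\item the maps $\varphi_{13}$ and $\varphi_{23}\circ\varphi_{12}$ from $U\times_S S'\times_S S'$ to $S'\times_S S'\times_S U$ are equal.
\end{enumerate}

We spread $\varphi$ out, increasing $i$ as needed. Since $S'$ is of finite type over $\bZ$, by \eqref{eq:limit} and \ref{L1} the map $U\to S'$ factors through a map $U_i\to S'$. The products over $S$ of $U_i$ with one or two copies of $S'$ are affine and \'etale over $U_i$. They therefore lie in $\Sfp_{X_i}$, and they are models of the corresponding products formed with $U$. By (i) and full faithfulness, $\varphi$ is induced by an isomorphism
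\[
  \varphi_i\colon U_i\times_S S'\isomto S'\times_S U_i
\]
over $X_i$. It satisfies (ii) for $i\gg0$ by \ref{L1}, because $S'\times_S S'$ is of finite type over $\bZ$. The two maps in (iii) are then defined for $\varphi_i$. They are morphisms in $\Sfp_{X_i}$ which agree over $X$, so they agree for $i\gg0$.

Thus $\varphi_i$ is a descent datum on $U_i$, which is affine over $S'$. By \ref{D}, it comes from an affine log scheme $Y_i$ over $S$ with
\[
  Y_i\times_S S'=U_i.
\]
As $\varphi_i$ is a morphism over $X_i$, the map $U_i\to X_i$ descends to a map $Y_i\to X_i$. The map $U_i\to Y_i$ is an \'etale surjection, so $Y_i$ is saturated and belongs to $\Sfp_{X_i}$. Finally, $Y_\infty\times_S S'=U$, and the corresponding descent datum is the base change of $\varphi_i$, which is $\varphi$. Hence $Y_\infty\simeq Y$. This isomorphism is over $X$, as can be checked on the covering $U$.

\medskip
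\noindent\emph{Step 3: every $Y$ has a model.}

\smallskip
We argue by induction on the number of affine opens needed to cover $Y$. By Step~2 and the inductive hypothesis, we may assume that $Y=Y'\cup Y''$ for quasi-compact opens having models $Y'_i$ and $Y''_i$. The intersection $O=Y'\cap Y''$ is quasi-compact. By \eqref{eq:limit} and \ref{L2}, for $i\gg0$ it is the preimage of a quasi-compact open $O'_i\subseteq Y'_i$, and also of a quasi-compact open $O''_i\subseteq Y''_i$. Both are models of $O$. By full faithfulness, for $i\gg0$ the identity of $O$ is induced by an isomorphism $O'_i\simeq O''_i$ over $X_i$. Gluing $Y'_i$ and $Y''_i$ along it produces a qcqs log scheme which is locally sfp over $X_i$ and whose base change to $X$ is $Y$.
\end{proof}

\begin{rmk}
The reduction to an affine base in the proof of \cite[Theorem~3.4.5]{AHLS} treats $U\mapsto\Sfp_U$ as an \'etale stack. Since \'etale descent data for finitely presented schemes need not be effective \cite[Tag~08KE]{Stacks}, that step calls for an additional representability argument. The question does not arise above, where only affine morphisms are descended.
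\end{rmk}

\subsection{Charted systems and fs models}

\begin{rmk}\label{rmk:charted}
An affine charted system \cite[Definition~3.4.4]{AHLS} comes with \'etale coverings
\[
  \{U_{a,i}=\Spec(P_{a,i}\to A_{a,i})\la X_i\}_a
\]
arising from direct systems of saturated prelog rings. As noted after that definition, its transition maps are affine and its limit is saturated, and these are exactly the hypotheses of Theorem~\ref{thm:main}. To verify them, use $U_{a,j}=U_{a,i}\times_{X_i}X_j$ for $j\geq i$.\footnote{This condition is implicit in \cite{AHLS}. Without it the transition maps need not be affine, as the system $(\mathbb{P}^1)^n$ with its standard affine opens shows.} The transition maps are affine because this can be checked \'etale locally on the target. By \eqref{eq:adj}, the limit $X$ has an \'etale covering by the saturated log schemes $\varprojlim_i U_{a,i}=\Spec(\varinjlim_i P_{a,i}\to\varinjlim_i A_{a,i})$. So Theorem~\ref{thm:main} contains \cite[Theorem~D]{AHLS}.
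\end{rmk}

\begin{cor}\label{cor:fs}
A qcqs morphism $Y\to X$ of saturated log schemes is sfp precisely when, \'etale locally on $X$, it arises by saturated base change from a morphism between fs log schemes of finite type over $\bZ$.
\end{cor}

\begin{proof}
Suppose that $Y\to X$ is sfp and that $X=\Spec(P\to A)$ with $P$ saturated. The saturation of a finitely generated monoid is finitely generated (Gordan's lemma), so $(P\to A)$ is a filtered union of prelog rings $(P_i\to A_i)$ with $P_i$ fs and $A_i$ finitely generated. By \eqref{eq:adj}, $X$ is the limit of their spectra $X_i$, and Theorem~\ref{thm:main} provides a model $Y_i\to X_i$. Apply Lemma~\ref{lem:equations}(a), and then (b) with the chart $P_i$. This shows that $Y_i$ is \'etale locally $\Spec(Q\to B)$ for an sfp map $(P_i\to A')\to(Q\to B)$ with $A'$ \'etale over $A_i$. Here $Q$ is fs by Gordan's lemma, and so $B$ is finitely generated. Hence $Y_i$ is fs and of finite type over $\bZ$.

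Conversely, a morphism of fs log schemes has \'etale local charts by maps of fs monoids \cite[\S II.2.4]{Ogus}, and finitely generated monoids are finitely presented \cite[Theorem~I.2.1.7]{Ogus}. A morphism between fs log schemes of finite type over $\bZ$ is therefore sfp, and so are its base changes by Proposition~\ref{prop:bc}.
\end{proof}

\end{document}
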